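# Mixed symmetry superconductivity at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Eliashberg equations for a Fermi liquid with competing $s$ and $d$ pairing. For a class of anisotropic interactions, at any coupling and temperature, we prove that the equilibrium state is unique up to symmetry and is normal, $s$, $d$ or $s+id$. All transitions are continuous, and every $s+d$ solution is unstable. If the kernel of the normal self-energy is nonnegative, real nematic states are excluded for an arbitrary pairing interaction. In the two-channel model at $T=0$ and strong coupling, the pure $d$ state survives only for $g_s\lesssim g_d/\ln g_d$. The $s+id$ phase thus expands to fill the whole interval $0<g_s/g_d<1/2$.

## I. INTRODUCTION

When two pairing channels are of comparable strength, a superconductor can select one of them or mix them. A real mixture, $s+d$, gives the gap modulus a lower symmetry than the lattice, while $s+id$ breaks time reversal. Both were proposed for the cuprates [1], and the question returned with the iron-based materials [2].

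Musaelian, Betouras, Chubukov and Joynt [3] studied a two-dimensional model with couplings $g_s$ and $g_d$ at $T=0$. At weak coupling they found an $s+id$ phase for $2<g_d/g_s<2+g_d/2$. In Eliashberg theory they argued, by expanding around the pure states, that such a phase persists. They assumed that the normal self-energy of the $s+id$ state has no $d$ component, and they examined $s+d$ only at weak and at very strong coupling. Global stability and the width of the mixed phase at strong coupling were left open.

Later rigorous work has concerned either BCS theory or a single channel. Cheng *et al.* [4] showed by Jensen's inequality that in BCS theory a complex state is preferred within a two-dimensional representation. Frank and Lemm [5] derived the Ginzburg–Landau theory of $s$–$d$ mixing. Yuzbashyan and Altshuler [6] wrote the Eliashberg free energy as that of a classical spin chain. Rens [7] recently used a hidden convexity of this functional to prove uniqueness and continuity of the *isotropic* state at $T>0$, and describes concurrent work by Siraj that covers complex gaps. Eliashberg equations with competing states have also been solved numerically for particular interactions [8].

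In this paper we ask what the phase diagram is when no assumption is made on the strength of the coupling or on the relative phase. We consider uniform, even-frequency singlet states within the standard Eliashberg theory on the Fermi surface. The main tool is an exact expression for the free energy difference between a solution and any other state. It is a version of the optimality certificate of semidefinite programming [9].

In Section II we exclude $s+d$, find the equilibrium state, and apply the results to the model of Ref. [3]. In Section III we locate the boundary of the $d$ phase at strong coupling. Section IV is a summary. The Appendix treats exact rotational invariance, for which the answer is different.

## II. ARBITRARY COUPLING

Let $X$ be the Fermi surface, with $k$ and $-k$ identified, and let $\langle\cdots\rangle$ be the average over $X$ with a positive density of states. We write $x=(\omega,k)$ with $\omega>0$. The symbol $\int$ denotes this average followed by $2\pi T\sum_{\omega_n>0}$, or by $\int_0^\infty d\omega$ at $T=0$. We set $(\psi,\chi)=\int\psi^*\chi$. Pointwise statements hold almost everywhere.

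The Eliashberg equations are

$$\Phi=Pf,\qquad \Omega=\omega+Nz,\qquad S\equiv(f,z)=\frac{(\Phi,\Omega)}{E},\qquad E=\sqrt{|\Phi|^2+\Omega^2}>0. \tag{1}$$

The gap function is $\omega\Phi/\Omega$. For boson exchange the kernels are

$$P=\lambda_P(\omega-\omega';k,k')+\lambda_P(\omega+\omega';k,k'),\qquad N=\lambda_N(\omega-\omega';k,k')-\lambda_N(\omega+\omega';k,k'). \tag{2}$$

In general we assume that $P$ and $N$ are real, symmetric, continuous in $k,k'$, and bounded in modulus by $C/[1+(\omega-\omega')^2]$. This allows a Coulomb pseudopotential with a cutoff.

Put $w=1-z$. A *state* is a unit vector field $S$ with $\int(1+\omega)w<\infty$. Every solution of (1) is a state. Indeed, $|f|\le C/\omega$ at large $\omega$, so $f$ and $\Phi$ are square integrable, and $\omega w\le C|\Phi|^2/\omega$ there. The free energy [6] is

$$F[S]=\int(\omega+N1)\,w-\tfrac12(w,Nw)-\tfrac12(f,Pf). \tag{3}$$

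On solutions it equals $-\frac12\int w\,(E-\omega-N1)$, which is the Bardeen–Stephen expression [10] up to a positive factor. We call a global minimum an *equilibrium state*. A solution is *unstable* if uniformly small changes can lower $F$, and *stable* otherwise.

The functional (3) is quadratic, with gradient $-(\Phi,\Omega)$. At a solution the gradient is $-ES$, and unit vectors obey $-S\cdot(S'-S)=\frac12|S'-S|^2$. Hence, for any solution $S$ and any state $S'$,

$$F[S']-F[S]=\tfrac12Q_P(f'-f)+\tfrac12Q_N(z'-z),\qquad Q_K(\psi)=(\psi,(E-K)\psi). \tag{4}$$

The forms $Q_K$ are defined for $\int(1+E)|\psi|^2<\infty$. We write $Q>0$ if $Q(\psi)>0$ for all $\psi\ne0$, and call $\psi$ *null* if $Q(\psi)=0$.

Three elementary facts will be needed. The first is the usual Perron–Frobenius argument. A kernel $K\ge0$ is called *connected* if, for some $\nu_0>2\pi T$, it is strictly positive whenever $|\omega-\omega'|<\nu_0$.

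**Lemma 1.** *Let $K\ge0$ be a symmetric kernel.*

*(a) If $Ep=Kp+r$ with $p>0$ and $r\ge0$, then $Q_K\ge0$. If $r>0$, then $Q_K>0$.*

*(b) If $K$ is connected and $Q_K\ge0$, the null space is trivial or is spanned by one positive function.*

*(c) If in addition $|K'|\le K$, strictly on a set of positive measure, then $Q_{K'}>0$.*

Part (a) follows from the identity, for real $\psi$,

$$Q_K(\psi)=\int\frac rp\,\psi^2+\frac12\iint Kpp'\Big(\frac{\psi}{p}-\frac{\psi'}{p'}\Big)^2, \tag{5}$$

where primes denote values at $x'$. For (b), if $\psi\neq0$ is null then so is $|\psi|$. Thus $E|\psi|=K|\psi|$, and connectedness gives $|\psi|>0$. Equation (5) with $p=|\psi|$ shows that every null function is a multiple of $p$. For (c), use $Q_{K'}(\psi)\ge Q_K(|\psi|)+(|\psi|,(K-|K'|)|\psi|)$. If the first term vanishes, then $|\psi|>0$ and the second is positive.

**Lemma 2.** *A solution with real $f$ is unstable unless $Q_P\ge0$.*

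Suppose $Q_P(\psi)<0$. By truncation we may take $\psi$ real, bounded and of bounded frequency support. By (4), the state

$$\big(\sqrt{1-\tau^2\psi^2}\,f+i\tau\psi,\ \sqrt{1-\tau^2\psi^2}\,z\big) \tag{6}$$

has free energy $F[S]+\frac12\tau^2Q_P(\psi)+O(\tau^4)$.

**Lemma 3.** *Let a sequence of kernels converge pointwise with a common bound. Suppose $|S_j|\le1$ and $F_j[S_j]\le0$. Then a subsequence converges weakly to some $S$ with $|S|\le1$ and $F[S]\le\liminf F_j[S_j]$. If $|S|=1$, then $S_j-S\to0$ in $L^2$.*

Since $|f|^2+w^2\le2w$, all terms of (3) other than $\int\omega w$ are bounded by $C\int w\le C'+\frac12\int\omega w$. So $\int\omega w_j$ is bounded, and frequencies above $M$ contribute at most $C/M$ to $\int(|f_j|^2+w_j)$. Below $M$ the kernels converge in Hilbert–Schmidt norm. These terms therefore converge along a weakly convergent subsequence, while $\int\omega w$ is lower semicontinuous. If $|S|=1$, no norm is lost in the limit, so the convergence is strong.

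We now introduce the symmetry. Let $R$ be a mirror that leaves the measure and the kernels invariant. It exchanges two halves $X_+$ and $RX_+$ of the Fermi surface. Their common boundary has measure zero and contains a point $k_0=Rk_0$. For a tetragonal metal $R$ is the diagonal mirror. By $s$ and $d$ we mean even and odd under $R$.

On even and odd functions the kernels act on $X_+$ as $P_\pm=P(x,x')\pm P(x,Rx')$, and likewise for $N_\pm$. We shall use the following conditions.

- **(P)** $P_+$ and $P_-$ are nonnegative and connected on $X_+$. The positivity of $P_+$ extends to $k=k_0$.
- **(N1)** $N\ge0$.
- **(N2)** $N_+\ge0$ and $|N_-|\le P_-$, strictly on a set of positive measure.

Condition (P) says that both channels are attractive. Condition (N1) holds for phonons and for spin fluctuations, because their nonnegative spectral weights make $\lambda_N$ decrease with frequency. The model of Ref. [3] violates (N1) when $g_d>g_s$, but it satisfies (N2).

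Lemma 3 gives a minimizer of $F$ over $|S|\le1$. Under (N1), replacing $z$ by $\tilde z=\sqrt{1-|f|^2}$ changes $F$ by

$$-\int\omega(\tilde z-z)-\tfrac12\big(\tilde z-z,\,N(\tilde z+z)\big), \tag{7}$$

which is negative unless $z=\tilde z$. A minimizer therefore has $|S|=1$, $z\ge0$ and $\Omega\ge\omega$. The first-order condition says that $S$ maximizes $S\cdot(\Phi,\Omega)$ pointwise over the unit ball. This is Eq. (1), with $z>0$. If $z$ and $|f|$ are even, the same argument needs only $N_+\ge0$.

### A. $s+d$ state

We first show that a real mixture cannot be even metastable.

**Theorem 1.** *Let $S$ be a stable solution with real $f$.*

*(a) Assume (N1) and $z>0$, with $P$ arbitrary. Then $S$ is an equilibrium state, and all equilibrium states have the same $z$. In particular, the gap modulus has every symmetry of the interaction.*

*(b) Assume (P), and either (N2) or the hypotheses of (a). Then $f$ is even or odd.*

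By Lemma 2, $Q_P\ge0$. In case (a), Lemma 1(a) with $p=z$ and $r=\omega$ gives $Q_N>0$. Equation (4) then shows that $S$ is a global minimum and that any other has $z'=z$. This applies in particular to the image of $S$ under a symmetry, which proves (a).

For (b), put $\delta S=S\circ R-S$, which is odd. The two states have the same free energy, so (4) gives

$$Q_P(\delta f)=-Q_N(\delta z). \tag{8}$$

On odd functions, $Q_P$ and $Q_N$ are twice the forms of $\bar E-P_-$ and $\bar E-N_-$ on $X_+$, where $\bar E=(E+E\circ R)/2$. Under (N2), Lemma 1(c) makes the second form strictly positive. Under the hypotheses of (a) we know this already.

Thus $\delta z=0$ and $\delta f$ is null. The first statement means that $f(Rx)=\pm f(x)$ at each point. The second, by Lemma 1(b), means that $\delta f$ vanishes everywhere or nowhere. Hence $f$ is even or odd, which proves (b).

Equation (8) identifies the instability. The anisotropy $\delta z$ of an $s+d$ state makes the stiffness against rotating the phase of its $d$ component negative.

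Part (a) has a consequence that holds with any Coulomb repulsion.

**Corollary.** *Assume (N1). Consider a continuous path of kernels, with a common bound, that has a real even equilibrium state at one end and a real odd one at the other. Suppose that no real even equilibrium state on the path has $\Phi(\omega,k_0)\equiv0$. Then an equilibrium state breaks time reversal on an open interval of the path.*

The parameters admitting a real even equilibrium state form a closed set, by Lemma 3 and (7). The same holds for real odd states. At a common point of the two sets, both states would have the same $z$, hence the same $\Omega$ and $|\Phi|$. But the odd one has $\Phi(\omega,k_0)=0$. The sets are therefore disjoint, and their complement contains an open interval.

If an equilibrium state in this interval is real, its even and odd parts are both nonzero and satisfy $f_ef_o=0$, by Theorem 1(a). Then $f_e+if_o$ has the same modulus and the same free energy, and it breaks time reversal.

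### B. $s+id$ state

We now determine the equilibrium state among all complex states.

**Theorem 2.** *Assume (P), and either (N1) or (N2).*

*(a) The equilibrium state exists and is unique up to a constant phase and complex conjugation. It has $f=u+iv$, with $u$ real and even, $v$ real and odd, and $z$ even and positive. Each of $u,v$ is either identically zero or positive on $X_+$.*

*(b) Let $S^s$ and $S^d$ minimize $F$ among states of this form with $v=0$ and $u=0$, respectively. Then $S^s$ is the equilibrium state if its form $Q_P$ is nonnegative on odd functions, and is unstable otherwise. The same holds for $S^d$ and even functions.*

*(c) The functions $u,v,z$ depend continuously, in $L^2$, on the kernels. Every path from the $s$ phase to the $d$ phase that avoids the normal state contains an open interval of $s+id$.*

Minimize $F$ over the convex set of fields $(u+iv,z)$ with the stated parities and $|S|\le1$. Replacing $u,v$ by their absolute values on $X_+$ does not raise $F$. By Lemma 3 and (7) there is a minimizer with $u,v\ge0$ on $X_+$, and it solves (1) with $z>0$. Since $E$ is even, the forms $Q_P$ and $Q_N$ split into even and odd parts. We check that all four parts are nonnegative.

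If $u\not\equiv0$, the equation $Eu=P_+u$ gives $u>0$, and Lemma 1(a) gives $E-P_+\ge0$. If $u\equiv0$, the state is real up to a phase. The perturbation (6) with even $\psi$ then stays in our set, so minimality again gives $E-P_+\ge0$. In the same way $E-P_-\ge0$.

Next, $Ez=\omega+N_+z$ gives $E-N_+>0$. Finally, $E-N_->0$. Under (N1) this follows from Lemma 1(a) applied on all of $X$, and under (N2) from Lemma 1(c).

By (4), $S$ is a minimum among *all* states. Any other minimum has $z'=z$ and null $f'-f$. Since $f$ itself is null, Lemma 1(b) gives $f'=\alpha u_0+\beta v_0$. Here $u_0$ and $v_0$ are the even and odd null functions that are positive on $X_+$. A term is omitted if the corresponding null space is trivial.

The condition $|f'|=|f|$ at $x$ and at $Rx$ gives

$$\mathrm{Re}(\alpha^*\beta)=0,\qquad |\alpha|^2u_0^2+|\beta|^2v_0^2=u^2+v^2 .$$

The functions $u_0$ and $v_0$ are not proportional on $X_+$. Otherwise $P_+u_0=P_-u_0$, although at $k_0$ the left side is positive and the right side vanishes. Hence $|\alpha|$ and $|\beta|$ are fixed, and the relative phase is $\pm\pi/2$. This proves (a).

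For $S^s$, the same steps give $E-P_+\ge0$ and $E-N_+>0$. If also $E-P_-\ge0$, the argument above applies. If not, Lemma 2 shows instability. The case of $S^d$ is identical, which proves (b).

For (c), let the kernels converge as in Lemma 3. Any weak limit of the minimizers is a minimizer with $u,v\ge0$. By (7) it has unit length, and by (a) it is unique, so the convergence is strong. On a path, the sets $\{u\ne0\}$ and $\{v\ne0\}$ are therefore open. If both are nonempty and together cover the path, they intersect. This completes the proof.

For kernels continuous in frequency, (c) also covers changes of $T>0$, which amount to rescaling $\omega$.

### C. Two-channel model

Let $X$ be the circle, $R:\phi\to\pi/2-\phi$ and $\eta=\cos2\phi$. Take

$$\lambda_P=\lambda_N=D(\nu)\,(g_s+g_d\,\eta\eta'),\qquad g_s,g_d>0. \tag{9}$$

Here $D$ is an even probability density, nonincreasing in $|\nu|$, of one of two types:

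- The *box* kernel of Ref. [3], $D=1$ for $|\nu|<1/2$. Energies are in units of the frequency window, and we assume $2\pi T<1/2$.
- A *boson* kernel, with $c\le(1+\nu^2)D(\nu)\le C$. This includes any bounded phonon spectrum with finite coupling.

With $K^\pm=D(\omega-\omega')\pm D(\omega+\omega')\ge0$, we have

$$P_+=2g_sK^+,\qquad P_-=2g_dK^+\eta\eta',\qquad N_+=2g_sK^-,\qquad N_-=2g_dK^-\eta\eta'.$$

So (P) and (N2) hold for all couplings. No $s+d$ solution is stable. The equilibrium $z$ is even, so the normal self-energy has no $d$ component, as was assumed in Ref. [3].

In $S^s$, $E$ is independent of the angle, and the condition of Theorem 2(b) reads $E-\frac12g_dK^+\ge0$. We also know that $E-g_sK^+\ge0$, with null function $u$. It follows that a superconducting equilibrium state is pure $s$ exactly when $g_s\ge g_d/2$. If the system is superconducting at $g_s=g_d/2$, continuity shows that it is $s+id$ on an interval immediately below this value.

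At $T=0$ both $S^s$ and $S^d$ are superconducting. Indeed, the normal state has $E\le C\omega$. The test function $1/\omega$, or $\eta/\omega$, on $\tau<\omega<1/4$ gives $Q_P\le C\ln(1/\tau)-c\ln^2(1/\tau)$, which is negative for small $\tau$.

## III. STRONG COUPLING

At weak coupling the mixed phase is narrow. We now show that at strong coupling it takes over almost the entire range $g_s<g_d/2$. In this section $T=0$, and $C,c$ denote positive constants that depend only on $D$.

**Theorem 3.** *For sufficiently large $g_d$, the equilibrium state of the model (9) is*

$$\begin{aligned}
&\text{pure } s &&\text{for } g_d/g_s\le2,\\
&s+id &&\text{for } 2<g_d/g_s<\ln g_d-13\ln\ln g_d-C,\\
&\text{pure } d &&\text{for } g_d/g_s\ge\ln g_d+C .
\end{aligned}$$

The coefficient 13 is not optimized. In view of Section II C, we only have to decide when $S^d$ is stable for $\epsilon\equiv g_s/g_d<1/2$.

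Write the anomalous self-energy of $S^d$ as $\Phi(\omega)\eta$, with $\Phi>0$. Extend $\Phi$ evenly and $\Omega$ oddly to all frequencies, and put $t=|\Omega|/\Phi$. Then

$$\Phi=g_d\,D*B(t),\qquad \Omega=\omega+g_s\,D*\zeta,\qquad \zeta=\langle z\rangle=\tfrac2\pi\,\mathrm{sgn}(\omega)\,t\,\Lambda(t), \tag{10}$$

where $*$ denotes convolution and

$$B(t)=\Big\langle\frac{\eta^2}{\sqrt{t^2+\eta^2}}\Big\rangle,\qquad \Lambda(t)=\frac\pi2\Big\langle\frac1{\sqrt{t^2+\eta^2}}\Big\rangle .$$

The function $B$ decreases from $B(0)=2/\pi$, and $t\Lambda(t)$ increases. With $\ln_+=\max(\ln,0)$,

$$\ln\frac1t\le\Lambda(t)\le\ln_+\frac1t+C,\qquad \frac1{B(t)}\le\frac\pi2+\frac{\pi^2}4t. \tag{11}$$

The first estimate is the usual logarithm of an elliptic integral. The second follows from $B\ge\langle\eta^2/(t+|\eta|)\rangle\ge\langle|\eta|\rangle^2/\langle t+|\eta|\rangle$.

**Monotonicity.** Iterate (10) starting from $t=0$. The map preserves the pointwise order of the functions $t$, because $K^-\ge0$. It also preserves monotonicity in $|\omega|$, because $D$ is symmetric and nonincreasing. The iterates therefore increase, stay below the $t$ of $S^d$, and converge to a positive pure $d$ solution.

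Such a solution is unique. By Lemma 1(a), it has $Q_P\ge0$ on odd functions and $Q_N>0$ on even ones. Applying (4) in both directions shows that any two such solutions have the same $z$. Thus, for $\omega>0$, $\Phi$ is nonincreasing and $t,\zeta$ are nondecreasing.

**Size of $\Phi$.** Put $\Phi_0=2g_d/\pi$, $\delta=\max(\epsilon,1/\ln g_d)$ and $\ell=\delta^{-2}$. We claim that

$$\Phi\le\Phi_0,\qquad \Phi(\omega)\ge\Phi_0(1-C\delta)\quad\text{for }|\omega|\le\delta g_d. \tag{12}$$

The upper bound is immediate. For the lower bound, Lemma 1(a) on the whole frequency axis, with $p=B$, gives $g_d\int\chi\,D*\chi\le\int\chi^2\Phi/B$.

Let $\chi$ be the indicator of $[\omega,\omega+\ell]$, with $0\le\omega\le\delta g_d$. Then $\int\chi\,D*\chi=\ell(1-\kappa)$, where

$$\kappa=\int D\,\min(1,|\nu|/\ell)\,d\nu\le\ell^{-1/2}\int D\,|\nu|^{1/2}d\nu=C\delta .$$

At some point of the interval, therefore, $\frac\pi2\Phi+\frac{\pi^2}4\Omega\ge g_d(1-C\delta)$, by (11). At that point $\Omega\le\omega+\ell+g_s\le3\delta g_d$. Monotonicity of $\Phi$ now gives (12).

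**Stability criterion.** Let $a=\langle1/E\rangle$, so that

$$\zeta=a\Omega,\qquad g_sa=\epsilon\,\Lambda(t)\,\Phi_0/\Phi. \tag{13}$$

The minimum of $\langle E\psi^2\rangle$ at fixed $\langle\psi\rangle$ is $\langle\psi\rangle^2/a$. By Theorem 2(b), $S^d$ is the equilibrium state if and only if

$$\int\psi\,D*\psi\,d\omega\le\int\frac{\psi^2}{g_sa}\,d\omega\qquad\text{for all even }\psi(\omega). \tag{14}$$

### A. Pure $d$ state

By Lemma 1(a) with $p=a$, the criterion (14) holds if $g_sD*a\le1$.

Let $\epsilon\le1/\ln g_d$, so that $\delta=1/\ln g_d$. For $|\omega|\le\delta g_d$ we use $t\ge|\omega|/g_d$ and (11)–(13), which give

$$g_sa\le\epsilon\,\big[\ln g_d+C+2\ln_+(1/|\omega|)\big].$$

For $|\omega|>\delta g_d$ the same bound follows from $a\le1/|\omega|$. The singularity at $\omega=0$ is integrable, so $g_sD*a\le\epsilon(\ln g_d+C)$. This proves the last line of Theorem 3.

### B. $s+id$ state

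Now suppose that (14) holds. We must show that $1/\epsilon\ge\ln g_d-13\ln\ln g_d-C$, so we may assume $\epsilon\ge1/\ln g_d$. Then $\delta=\epsilon$ and $\ell=\epsilon^{-2}$. Define

$$t_*=e^{-1/\epsilon},\qquad \zeta_*=t_*/\epsilon,\qquad L=g_st_*,\qquad \beta=\zeta_*/L=1/(\epsilon g_s).$$

We shall find that $\zeta$ is of order $\zeta_*$ for $\ell\le\omega\le L$, and that a long plateau of this kind is unstable.

**Lower bound on $\zeta$.** Take for $\psi$ in (14) the indicator of $[-\ell,\ell]$. As in the proof of (12), this shows that $g_sa\le1+C\epsilon$ at some point of $(0,\ell]$. Since $g_sa\ge\epsilon\ln(1/t)$, we have $t\ge ct_*$ at that point. By monotonicity,

$$\zeta(\omega)\ge c\,\zeta_*\qquad\text{for }\omega\ge\ell. \tag{15}$$

**Upper bound on $\zeta$.** We claim that

$$\zeta(\omega)\le C\zeta_*+\beta\omega\qquad\text{for }\omega>0. \tag{16}$$

If $\epsilon$ exceeds a small constant $\epsilon_0$, this follows from $\zeta\le1$. Let $\epsilon<\epsilon_0$, and suppose that $\zeta-\beta\omega$ has a positive maximum on the half-line, at $\omega_1$. Then $\omega_1\le\epsilon g_s\zeta(\omega_1)\le\epsilon g_d$, so (12) applies at $\omega_1$.

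Because $D$ is an even probability density,

$$\int_0^\infty K^-(\omega,\omega')\,d\omega'\le1,\qquad \int_0^\infty K^-(\omega,\omega')\,\omega'\,d\omega'\le\omega. \tag{17}$$

Hence $(D*\zeta)(\omega_1)\le\zeta(\omega_1)$, and (10) gives $\Omega\le(1+\epsilon)g_s\zeta$ at $\omega_1$. This means $g_sa\ge1/(1+\epsilon)$ there.

By (12) and (13), $\Lambda(t)\ge1/\epsilon-C$ at $\omega_1$. For small $\epsilon_0$, (11) then gives $t\le Ct_*$. So $\zeta(\omega_1)\le C\zeta_*$, which proves (16).

**Instability of the plateau.** Assume $L\ge1$ and put $\rho=L^{1/3}$. Let $\chi(\omega)$ be even, equal to 1 on $[0,\rho]$, linear on $[\rho,2\rho]$ and zero beyond.

Insert $\psi=|\zeta|\chi$ in (14). We use $\zeta/(g_sa)=\omega/g_s+D*\zeta$ and $K^+=K^-+2D(\omega+\omega')$. With all integrals over positive frequencies, the result is

$$2\iint D(\omega+\omega')\,\zeta\zeta'\chi\chi'\le\frac1{g_s}\int\omega\zeta\chi^2+\frac12\iint K^-\zeta\zeta'(\chi-\chi')^2. \tag{18}$$

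In the last integral, one of the two frequencies is below $2\rho$, where $\zeta\le C\zeta_*$. For the other we use (16). Its constant term is estimated with $K^-\le D(\omega-\omega')$, and its linear term with (17). Since $1/g_s=\epsilon\zeta_*/L$, the right side of (18) is at most

$$C\zeta_*^2\Big[\frac{\rho^2}{L}+\rho\int D(\nu)\min(1,\nu^2/\rho^2)\,d\nu\Big]. \tag{19}$$

For a boson kernel, (19) is at most $C\zeta_*^2$. If $\rho>\ell$, then by (15) the left side of (18) is at least

$$c\,\zeta_*^2\int_\ell^\rho\!\!\int_\ell^\rho\frac{d\omega\,d\omega'}{(\omega+\omega')^2}\ge c\,\zeta_*^2\ln\frac{\rho}{4\ell}.$$

Therefore $\rho\le C\ell$.

For the box kernel, (19) is at most $C\zeta_*^2/\rho$, and we need a lower bound on $\zeta$ near the origin. Choose $b=c\zeta_*$ with $c\le2/\pi$ and $b\le\zeta(\ell)$. Wherever $0<\zeta<b$ we have $t<t_*$. Hence $g_sa\ge1$ there, and so $\zeta>D*\zeta$.

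Suppose that $h=\zeta-b\omega/(\ell+1)$ had a negative minimum $m$ on $[0,\ell+1]$. At that point $\zeta<b$, so $\omega<\ell$ and $h>D*h$. But $K^-(\omega,\cdot)$ is then supported in $[0,\ell+1]$, and (17) gives $D*h\ge m$. This is a contradiction.

Thus $\zeta\ge b\omega/(\ell+1)$ on this interval, and the left side of (18) is at least $c\zeta_*^2/\ell^2$. Therefore $\rho\le C\ell^2$.

In both cases $L\le C\ell^6=C\epsilon^{-12}$, which also holds if $L<1$. Consequently

$$g_d\,e^{-1/\epsilon}=L/\epsilon\le C\epsilon^{-13}\le C(\ln g_d)^{13}.$$

Taking logarithms gives the required inequality. When it fails and $\epsilon<1/2$, the equilibrium state is neither normal, $s$ nor $d$. By Theorem 2 it is $s+id$. This completes the proof of Theorem 3.

## IV. SUMMARY

For two attractive channels satisfying the conditions of Section II, the Eliashberg free energy has a unique equilibrium state up to symmetry, at every coupling and temperature. The only mixed equilibrium state is $s+id$, with relative phase exactly $\pm\pi/2$ at every frequency. The transitions are continuous, and the pure phases cannot persist as metastable states beyond their boundaries.

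Real nematic states with $z>0$ are unstable for any pairing interaction, provided $N\ge0$. Their occurrence in a symmetric crystal would require physics outside this framework, such as coupling to a separate nematic degree of freedom [11].

In the two-channel model at strong coupling, the $d$ phase ends at

$$g_d/g_s=\ln g_d+O(\ln\ln g_d).$$

The logarithm comes from the nodes. The normal self-energy cuts it off, much as impurity scattering would. However, the coupling that produces this self-energy is itself an $s$-wave attraction, and Eq. (18) shows that it cannot protect the nodes.

Two questions remain open. We have not excluded complex metastable states above the equilibrium one. Nor have we shown that the $d$ to $s+id$ boundary is crossed only once as $g_s$ increases. At strong coupling, all such crossings lie in the strip left by Theorem 3.

## APPENDIX

The interaction (9) omits the $d_{xy}$ channel, as does the trial gap function of Ref. [3]. Here we restore it by adding $g_{xy}D(\nu)\sin2\phi\sin2\phi'$.

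If $0\le g_{xy}<g_s$, conditions (P) and (N2) still hold. By uniqueness, the equilibrium state is invariant under $\phi\to-\phi$. The added term vanishes on such states, so the phase diagram is unchanged.

If $g_{xy}=g_d$, the interaction $D(\nu)[g_s+g_d\cos2(\phi-\phi')]$ is rotationally invariant. Its angular eigenvalues are $g_s$ for $m=0$ and $g_d/2$ for $m=\pm2$. Let $g$ be the larger one.

Section II provides an angle-independent solution $(u,z)$ for the kernels $P=gK^+$ and $N=g_sK^-$, with $z>0$ and $E-gK^+\ge0$. Suppose that it is superconducting, so that $u>0$. For any $m$ with eigenvalue $g$, the state $(ue^{im\phi},z)$ solves the full equations.

Both forms in (4) are diagonal in the angular harmonics. We have $Q_P\ge0$ because no eigenvalue exceeds $g$. We have $Q_N>0$ by Lemma 1(a) for $m=0$ and by Lemma 1(c) for $m=\pm2$. On the remaining harmonics both forms reduce to multiplication by $E$.

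The equilibrium states are therefore $f=u(\omega)h(\phi)$, where $|h|=1$ and $h$ contains only harmonics with eigenvalue $g$. A trigonometric polynomial of constant modulus is a single harmonic.

We conclude that, at every coupling, the rotationally invariant superconductor is pure $s$ for $g_s>g_d/2$ and $d_{x^2-y^2}\pm id_{xy}$ for $g_s<g_d/2$. The transition between them is first order. This extends the BCS preference for chiral states [4] to arbitrary coupling. It also shows that the $s+id$ phase requires a splitting of the two $d$ channels, such as the one provided by a tetragonal lattice.
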